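\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wh}{\widehat}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[$n$-Level Densities for One-Parameter Families]{$n$-Level Densities for One-Parameter Families of Elliptic Curves: Larger Support and Fewer Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
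Assuming GRH and a square-free sieve, Miller computed the $1$- and $2$-level densities for a sieved subsequence of the integer fibers of a rational elliptic surface. If the conductor has degree $m$, his total Fourier support is below $\frac{2}{3m}$ and $\frac1{3m}$ respectively. Under the same hypotheses we reach $\frac1m$, with or without sieving, and we evaluate the sums over $n$-tuples of zeros for every $n$. Below $\frac1{2m}$ we do not need GRH. For $n\ge3$ the Katz--Sarnak density also involves a correlation between the sign and the zeros. We show that it vanishes when at most one finite fiber is multiplicative. Finally, for almost all quadratic twists of any non-isotrivial elliptic surface, we obtain every $n$-level density, for restricted support, with no unproved hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$n$-Level Densities}

Katz and Sarnak \cite{KS} predict that the zeros near the central point in a family of $L$-functions are distributed like the eigenvalues near $1$ in a classical compact group. We study this for the integer fibers $E_t$ of
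\[
\cE:\ y^2=x^3+A(T)x+B(T),\qquad A,B\in\Z[T].
\]
Throughout, the $j$-invariant is non-constant and the equation is minimal: no non-constant $P$ satisfies $P^4\mid A$ and $P^6\mid B$. Let $D$ be the product of the distinct non-constant irreducible factors of the discriminant $\Delta$, taken primitive and with positive leading coefficient. Let $M$ be the product of those which do not divide $A$. The zeros of $M$ are the finite multiplicative fibers, and
\[
m=\deg(D^2/M)
\]
is the degree of the conductor polynomial.

A \emph{test function of radius $\sigma$} is a real even Schwartz function $g$ such that $\wh g(u)=\int g(x)e^{-2\pi iux}dx$ vanishes for $|u|>\sigma$. Such a $g$ is entire. Let $E/\Q$ have conductor $C$ and sign $\epsilon$. We write the non-trivial zeros of $L(s,E)$ as $\frac12+i\gamma_j$, where $\gamma_{-j}=-\gamma_j$ and the index $0$ occurs exactly when $\epsilon=-1$. The $\gamma_j$ need not be real. Put $x_j=\gamma_j\log C/2\pi$ and $Z(g)=\sum_jg(x_j)$. For $f=(f_1,\dots,f_n)$ put
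\[
D_n^*(f)=\prod_{i=1}^nZ(f_i),\qquad
D_n(f)=\sum_{\substack{j_1,\dots,j_n\\ j_a\ne\pm j_b\ (a\ne b)}}f_1(x_{j_1})\cdots f_n(x_{j_n}).
\]
Their means over a finite family $\cF$ are $D^*_{n,\cF}(f)$ and the \emph{$n$-level density} $D_{n,\cF}(f)$. The proportion of curves in $\cF$ with sign $\pm1$ is $N(\cF,\pm1)$.

The model for a family of rank $r$ is the matrix $I_r\oplus U$, with $U$ Haar distributed in $SO(K)$. Its eigenangles $\theta_j\in(-\pi,\pi]$ give points $x_j=K\theta_j/2\pi$, and its sign is $(-1)^{K+r}$. Let $W^\pm_{n,r}(f)$ be the limit of $\E D_n(f)$ as $K\to\infty$ with sign $\pm1$. Let $W^*_{n,r}(f)$ be the limit of $\E D_n^*(f)$, which in our range is the same for both signs. For $r=0$, $W^+_{n,0}$ and $W^-_{n,0}$ are the densities of $SO(\mathrm{even})$ and $SO(\mathrm{odd})$. The prediction (see \cite[Conjecture 2]{SST}) is that
\[
\mathrm{Err}_{n,r}(\cF;f)=D_{n,\cF}(f)-N(\cF,1)W^+_{n,r}(f)-N(\cF,-1)W^-_{n,r}(f)
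\]
tends to zero.

\subsection{Results}

Let $a_t(p)=-\sum_{x\bmod p}\leg{x^3+A(t)x+B(t)}{p}$ and $A_1(p)=\sum_{t\bmod p}a_t(p)$. Let $r$ be the rank of $\cE(\Q(T))$. The first theorem uses two hypotheses.

\medskip\noindent\textbf{(N)} \emph{$\sum_{3<p\le x}-A_1(p)p^{-1}\log p=rx+o(x)$.}

\smallskip\noindent\textbf{(SF)} \emph{The upper density of the $t\ge1$ with $p^2\mid D(t)$ for some prime $p>z$ tends to $0$ as $z\to\infty$.}

\medskip
Nagao's formula (N) holds for rational surfaces, by Rosen and Silverman \cite{RSi}. The square-free sieve (SF) holds when the irreducible factors of $D$ have degree at most $3$ \cite[Chapter 4]{Ho}, and it follows from ABC in general \cite{Gr}. Quartics are treated in the recent preprint \cite{OA}, which we do not use.

Miller \cite{Mil} considers rational surfaces under GRH and (SF). He passes to a suitable progression and sieves to those $t$ for which $D(t)$ is square-free away from finitely many primes. He then obtains the $1$-level density for $\sigma_1<\frac2{3m}$ and the $2$-level density for $\sigma_1+\sigma_2<\frac1{3m}$.

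Call a function $w:\mathbb N\to[-1,1]$ \emph{nearly periodic} if for each $\kappa>0$ it agrees with a periodic function outside a set of upper density less than $\kappa$. A set is nearly periodic if its indicator is. All progressions are nearly periodic, and under (SF) so are Miller's sieved sets.

\begin{thm}[Density Theorem]\label{thm:main}
Assume \textup{(N)} and \textup{(SF)}. Let $\mathcal S$ be a nearly periodic set of positive density, and let $\cF$ consist of the $E_t$ with $t\in\mathcal S\cap(N,2N]$. Let $n\ge1$, let $f_i$ have radius $\sigma_i$, and suppose that
\[
\sum_i\sigma_i<\frac1{2m},\qquad\text{or that GRH holds for the $E_t$ and}\quad\sum_i\sigma_i<\frac1m.
\]
Then, as $N\to\infty$,
\begin{equation}\label{eq:main}
D^*_{n,\cF}(f)\longrightarrow W^*_{n,r}(f).
\end{equation}
Further, $\mathrm{Err}_{n,r}(\cF;f)\to0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $n\le2$;
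\item[(b)] at most one of the $f_i(0)$ is non-zero;
\item[(c)] $M=1$;
\item[(d)] $\deg M=1$, and any $n-2$ of the $\sigma_i$ have sum less than $\frac1{2m}$.
\end{enumerate}
\end{thm}

Case (a) contains Miller's density formulas. It triples his $2$-level range, and it exceeds that range even without GRH. By inclusion-exclusion, \eqref{eq:main} also gives the sum over $n$-tuples of distinct indices, for every $n$ and every $M$. The cases (b)--(d) are needed only because excluding $j_a=-j_b$ brings in the sign. Miller points out that for $n\ge3$ one must then sum over the odd curves separately.

The second theorem assumes nothing about the surface beyond non-constant $j$, and it allows arbitrary subfamilies of positive density. For square-free $d$ let $E_{d,t}$ be the quadratic twist of $E_t$ by $d$. For each $d$ these curves form a one-parameter family.

\begin{thm}[Unconditional Density Theorem]\label{thm:twist}
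For each $N$ let $\mathcal S_N$ be any set of $\gg N$ integers in $(N,2N]$, and let $\cF_d$ consist of the $E_{d,t}$ with $t\in\mathcal S_N$. Suppose that $\sum_i\sigma_i<\frac1{2m}$ and, if $n\ge3$, that any $n-2$ of the $\sigma_i$ have sum less than $\frac1{4m}$. Then
\[
\lim_{H\to\infty}\ \limsup_{N\to\infty}\ \frac1H\sum_{\substack{|d|\le H\\ d\ \mathrm{square\text{-}free}}}\big|\mathrm{Err}_{n,0}(\cF_d;f)\big|=0.
\]
\end{thm}

The absolute value is inside the sum, and $H$ is fixed while $N\to\infty$. In this sense almost every twist of $\cE$ has the predicted densities, without GRH, ABC, Tate's conjecture or any conjecture on the M\"obius function. Nothing is asserted for a prescribed $d$.

\begin{cor}[Large Ranks]\label{cor:rank}
Assume only GRH for the $E_t$. The upper limit, as $N\to\infty$, of the proportion of $t\in(N,2N]$ for which $E_t$ has analytic rank at least $R$ is at most $R^{-(1+o(1))R/(2m)}$ as $R\to\infty$.
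\end{cor}

For $n=1$, with one scale for all curves and no sieve, the range $\frac1m$ is implicit in the average rank bounds of Michel \cite{Mic} and Silverman \cite{Si}, which follow Fouvry and Pomyka\l a \cite{FP}. We use the same exponential sums. Young \cite{Yo} obtains larger $1$-level support for two-parameter families. For the family of all elliptic curves, Heath-Brown \cite{HB} and Cho and Jeong \cite{CJ} use high moments of the prime sums to bound the frequency of large ranks. Corollary \ref{cor:rank} follows their argument. We take the comparison with Gaussian moments from Hughes and Rudnick \cite{HR}, and the use of band-limited majorants from Rudnick and Sarnak \cite{RS}. Lemma \ref{lem:sign}(1) is a special case of Helfgott's formula for the sign \cite{He}. Lemma \ref{lem:katai} adapts the orthogonality criterion of Daboussi and K\'atai \cite{Ka}; see also \cite{BSZ}.

We do not prove the prediction for unrestricted support. Section \ref{sec:summary} describes what remains.

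\subsection{Structure of the Paper}

Section \ref{sec:prelim} collects facts about the curves, and Section \ref{sec:rmt} computes the matrix densities. In Section \ref{sec:exp} we treat the scale of the zeros as a free parameter and bound the prime sums uniformly in it. Because of this we need no exact formula for the conductors and no monotonicity, and sets of density zero can be discarded.

Section \ref{sec:calc} proves the theorems. The idea behind Theorem \ref{thm:twist} is that the prime sums of different twists are asymptotically orthogonal, while their conductors have the same size. Hence the conductor can correlate with only a few of them. Section \ref{sec:ex} gives examples, and the appendices prove three auxiliary lemmas.

\section{Elliptic Curve Preliminaries}\label{sec:prelim}

\subsection{Notation}

Put $L=m\log N$ and $\lambda_t(p)=a_t(p)/\sqrt p$, so that $|\lambda_t(p)|\le2$. We write $\av{\cdot}$ for the mean over integers $t\in(N,2N]$. The norms $\|\cdot\|_k$ and the words ``in probability'' refer to this mean. The curve $E_{d,t}$ has conductor $C_d(t)$, sign $\epsilon_d(t)$ and sums over zeros $Z_d(g;t)$. The subscript is dropped when $d=1$.

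Fix $p_0\ge5$ such that no prime $p\ge p_0$ divides the leading coefficient of $AB\Delta$, or a discriminant or pairwise resultant of its distinct primitive irreducible factors. Implied constants may depend on $\cE$ and, unless we say otherwise, on all other fixed data.

\subsection{Complete Sums of $\lambda_t(p)$}

Call two non-constant linear polynomials $\phi,\phi'\in\Z[s]$ \emph{separated} if $D\circ\phi$ and $D\circ\phi'$ have different sets of complex zeros.

\begin{lem}\label{lem:complete}
We have $\deg D\ge2$. For $p\ge p_0$:
\begin{enumerate}
\item $\sum_{t\bmod p}\lambda_t(p)e^{2\pi iht/p}\ll\sqrt p$ uniformly in $h\in\Z$, and in particular $A_1(p)\ll p$;
\item $\sum_{t\bmod p}\lambda_t(p)^2=p+O(\sqrt p)$;
\item $\sum_{s\bmod p}\lambda_{\phi(s)}(p)\lambda_{\phi'(s)}(p)\ll_{\phi,\phi'}\sqrt p$ if $\phi$ and $\phi'$ are separated.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $p$ large. Away from the zeros of $D$, $\lambda_t(p)$ is the trace function of a lisse self-dual sheaf $\cV$ of rank $2$ and weight $0$, the normalized first cohomology of the fibers. It is tame because $p\ge5$. Its geometric monodromy is Zariski dense in $SL_2$ because $j$ is non-constant \cite[3.5.5]{De}. It is ramified at every zero of $D$, by minimality and the N\'eron--Ogg--Shafarevich criterion. The affine line with at most one point removed has abelian geometric tame fundamental group, so $\deg D\ge2$.

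Consider a lisse sheaf of weight $0$ on an open subset of the affine line, with no geometrically trivial quotient. By Deligne's theorem \cite{De} and the Euler--Poincar\'e formula, its trace sum is $O(\sqrt p)$. The constant depends only on the rank, the number of missing points and the Swan conductors.

For (1) and (2), apply this to the Artin--Schreier twists of $\cV$ and to $\mathrm{Sym}^2\cV$, which are geometrically irreducible of rank at least $2$. For (3), apply it to $\phi^*\cV\otimes\phi'^*\cV$. Its two factors are geometrically irreducible and self-dual, and they are not geometrically isomorphic because they ramify at different points.
\end{proof}

\subsection{Conductors and Signs}

The next two lemmas are proved in Appendix \ref{app:cond}.

\begin{lem}[Conductors]\label{lem:cond}
\leavevmode
\begin{enumerate}
\item For $t\in(N,2N]$ we have $C(t)\ll N^m$ and $C_d(t)\asymp_dC(t)$.
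\item The set $\mathcal B=\{t\in(N,2N]:C(t)<N^{1/3}\}$ has $O(N^{2/3})$ elements.
\item Under \textup{(SF)}, $\log C(t)/L\to1$ in probability.
\end{enumerate}
\end{lem}

\begin{lem}[Signs]\label{lem:sign}
\leavevmode
\begin{enumerate}
\item Assume \textup{(SF)} and $\deg M\le1$. There is a completely multiplicative $\nu:\mathbb N\to\{\pm1\}$ such that $\epsilon(t)\nu(M(t))$ is nearly periodic.
\item Let $H\ge2$, and let $C'(t)$ be the largest divisor of $C(t)$ with no prime factor up to $H$. For square-free $|d|\le H$ we have $\epsilon_d(t)=\epsilon(t)\leg d{C'(t)}\psi_d(t)$, with $\psi_d$ nearly periodic.
\end{enumerate}
\end{lem}

\section{$n$-Level Densities for the Orthogonal Groups}\label{sec:rmt}

\subsection{Gaussian Moments}

Let $\cG(g)$ be the centered Gaussian process, indexed by test functions, with covariance
\[
V(g,h)=2\int_{-\infty}^\infty|u|\,\wh g(u)\wh h(u)\,du.
\]
Write $g^\ell(x)=g(\ell x)$ for $\ell>0$. This multiplies the radius by $\ell$, and $V(g^\ell,h^\ell)=V(g,h)$. Put
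\[
\mu_r(g)=\wh g(0)+(r+\tfrac12)g(0),\qquad
\Gamma_r(g_1,\dots,g_k)=\E\prod_{i=1}^k\big(\mu_r(g_i)+\cG(g_i)\big).
\]
The \emph{total radius} of $g_1,\dots,g_k$ is the sum of their radii.

\begin{lem}\label{lem:rmt}
If the total radius is less than $1$, then in the matrix model $\E\prod_iZ(g_i)\to\Gamma_r(g_1,\dots,g_k)$ as $K\to\infty$. In particular $W^*_{n,r}(f)=\Gamma_r(f)$.
\end{lem}

\begin{proof}
By Poisson summation, $Z(g)=K^{-1}\sum_{v\in\Z}\wh g(v/K)(r+\Tr U^v)$, up to an error smaller than any power of $K$. Let $z_v$ be independent standard Gaussians, and let $\eta_v$ be $1$ for even $v$ and $0$ for odd $v$. By \cite[Theorem 3]{HR},
\[
\E\prod_{v\ge1}(\Tr U^v)^{e_v}=\E\prod_{v\ge1}(\sqrt v\,z_v+\eta_v)^{e_v}\qquad\text{if }\sum_v ve_v\le K-1.
\]
For large $K$ this covers every monomial that occurs. After this substitution the $Z(g_i)$ are jointly Gaussian. Their means and covariances are Riemann sums tending to $\mu_r(g_i)$ and $V(g_i,g_j)$.
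\end{proof}

\subsection{Removing the Terms $j_a=\pm j_b$}

The following applies to both zeros and eigenangles. Put $\delta=(1-\epsilon)/2$, and $f_I=\prod_{i\in I}f_i$ for $I\subset\{1,\dots,n\}$. Then $f_I$ has radius $\sum_{i\in I}\sigma_i$.

The sum $D_n(f)$ runs over tuples of distinct classes $\{\pm j\}$, each weighted by its size. The size is $2$ unless $j=0$. M\"obius inversion over the set partitions $\mathcal P$ of $\{1,\dots,n\}$ therefore gives
\[
D_n(f)=\sum_{\mathcal P}\prod_{I\in\mathcal P}(-1)^{|I|-1}(|I|-1)!\,\Big(2^{|I|-1}Z(f_I)-(2^{|I|-1}-1)\,\delta f_I(0)\Big).
\]
Only blocks with $|I|\ge2$ involve $\delta$, and $\delta^2=\delta$. This proves the next lemma.

\begin{lem}[Density Expansion]\label{lem:expand}
We have $D_n(f)=\Phi+\epsilon\Psi$, where $\Phi$ and $\Psi$ are linear combinations, with coefficients depending only on $f$, of products $\prod Z(f_I)$ over disjoint sets $I$. In each term of $\Psi$ these sets cover at most $n-2$ indices. Thus $\Psi$ is constant if $n\le2$. If at most one $f_i(0)$ is non-zero, then $\Psi=0$.
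\end{lem}

Let $\Phi_r$ and $\Psi_r$ be the numbers obtained on replacing each product by the corresponding $\Gamma_r$. By Lemma \ref{lem:rmt}, $W^\pm_{n,r}(f)=\Phi_r\pm\Psi_r$. Hence
\begin{equation}\label{eq:err}
\mathrm{Err}_{n,r}(\cF;f)=\frac1{|\cF|}\sum_{E\in\cF}\Big((\Phi-\Phi_r)+\epsilon\,(\Psi-\Psi_r)\Big).
\end{equation}
For example, the predicted $1$-level density is $\mu_r(f_1)$, and the predicted $2$-level density is
\[
\mu_r(f_1)\mu_r(f_2)+V(f_1,f_2)-2\mu_r(f_1f_2)+N(\cF,-1)f_1(0)f_2(0).
\]
These are the expressions in \cite{Mil}.

\section{Expansions for Elliptic Curve Families}\label{sec:exp}

\subsection{Moments of the Prime Sums}

Let $\xi_p(t)=\lambda_t(p)-A_1(p)p^{-3/2}$, which has mean zero modulo $p$. Define
\begin{align*}
Y_d(g;t)&=-2\sum_{p\ge p_0}\leg dp\frac{\log p}L\,\wh g\Big(\frac{\log p}L\Big)\frac{\xi_p(t)}{\sqrt p},\\
\rho_d(g)&=-2\sum_{p\ge p_0}\leg dp\frac{\log p}L\,\wh g\Big(\frac{\log p}L\Big)\frac{A_1(p)}{p^2}.
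\end{align*}
Since $A_1(p)\ll p$, $\rho_d(g)$ is bounded uniformly in $d$ and $N$. Under (N), partial summation gives
\begin{equation}\label{eq:rho}
\rho(g)\longrightarrow2r\int_0^\infty\wh g(u)\,du=rg(0).
\end{equation}

\begin{prop}\label{prop:mom}
Let $g_1,\dots,g_k$ have total radius $\sigma<1/m$. Fix square-free integers $d_i$ and non-constant linear polynomials $\phi_i\in\Z[s]$, any two of which are equal or separated. Let $\mathcal I$ be an interval of $\gg N$ integers. Then
\[
\frac1{|\mathcal I|}\sum_{s\in\mathcal I}\prod_{i=1}^kY_{d_i}(g_i;\phi_i(s))\longrightarrow\E\prod_{i=1}^k\cG_{d_i,\phi_i}(g_i),
\]
where the $\cG_{d,\phi}$ are independent copies of $\cG$. The left side is $O(\prod_i\|\wh g_i\|_\infty)$, uniformly in the $d_i$ and in test functions of the given radii.
\end{prop}

\begin{proof}
Expand the product. There are at most $N^{m\sigma}$ tuples $(p_1,\dots,p_k)$. Each contributes the mean over $\mathcal I$ of $\Xi(s)=\prod_i\xi_{p_i}(\phi_i(s))$, with a coefficient $\ll(p_1\cdots p_k)^{-1/2}\prod_i\|\wh g_i\|_\infty$.

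Let $q$ be the product of the distinct $p_i$. By the Chinese Remainder Theorem, each normalized Fourier coefficient $\wh\Xi(h)$ modulo $q$ is a product of local ones. The factor at $p$ is $O(p^{-1/2})$ if $p$ occurs once in the tuple, by Lemma \ref{lem:complete}(1). It is $O(1)$ if $p$ is repeated. Thus
\[
q\max_h|\wh\Xi(h)|\ll(p_1\cdots p_k)^{1/2},
\]
and completing the sum gives
\[
\sum_{s\in\mathcal I}\Xi(s)=|\mathcal I|\,\wh\Xi(0)+O\big((p_1\cdots p_k)^{1/2}\log N\big).
\]
The total error is $\ll N^{m\sigma-1}\log N\prod_i\|\wh g_i\|_\infty$.

The term $\wh\Xi(0)$ is a product of local means. Sort the tuples by their classes of equal primes, and sum in absolute value over the prime attached to a class.
\begin{itemize}
\item A class of size $1$ has local mean zero unless $p$ divides the leading coefficient of $\phi_i$. It contributes $O(1/L)$.
\item A class of size $2$ contributes $O(1)$, by Mertens' theorem.
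\item A class of size $e\ge3$ contributes $\ll L^{-e}\sum_p(\log p)^ep^{-e/2}\ll L^{-e}$.
\end{itemize}
This proves the uniform bound, and shows that only pairings survive in the limit. By the last estimate we may also let the primes of different pairs run independently. By Lemma \ref{lem:complete}, the pair $\{i,j\}$ then contributes
\[
4\sum_{p\ge p_0}\leg{d_id_j}p\frac{\log^2p}{pL^2}\,(\wh g_i\wh g_j)\Big(\frac{\log p}L\Big)\big(\mathbf 1_{\phi_i=\phi_j}+O(p^{-1/2})\big).
\]
By Mertens' theorem in progressions this tends to $V(g_i,g_j)$ if $(d_i,\phi_i)=(d_j,\phi_j)$, and to $0$ otherwise. Summing over pairings gives Wick's formula for the stated Gaussian moment.
\end{proof}

\subsection{The Explicit Formula at a Variable Scale}

Each argument below uses finitely many strict upper bounds on radii. We fix $\eta\in(0,1)$ so small that these persist when the radii are multiplied by $1+\eta$, and we put $J=[\frac1{4m},1+\eta]$.

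For a curve of conductor $C$ with normalized local roots $\alpha_p,\beta_p$, and for $X\ge1$, the explicit formula \cite[Theorem 5.12]{IK} gives
\begin{equation}\label{eq:ef}
\sum_jg\Big(\frac{\gamma_jX}{2\pi}\Big)=\wh g(0)\frac{\log C}X-2\sum_{p}\sum_{e\ge1}\frac{\alpha_p^e+\beta_p^e}{p^{e/2}}\frac{\log p}X\,\wh g\Big(\frac{e\log p}X\Big)+O\Big(\frac1X\Big).
\end{equation}
This does not require GRH, and it is uniform for $g$ in a bounded set of Schwartz functions.

\begin{lem}\label{lem:ef}
Fix $d$, and let $g$ have radius less than $1/m$. For $\ell\in J$, the zeros of $L(s,E_{d,t})$ satisfy
\[
\sum_jg^\ell\Big(\frac{\gamma_jL}{2\pi}\Big)=\wh g(0)\frac{\log C_d(t)}{\ell L}+\frac{g(0)}2+\rho_d(g^\ell)+Y_d(g^\ell;t)+\mathcal R(\ell;t),
\]
where $\sup_{\ell\in J}|\mathcal R(\ell;t)|$ is bounded and tends to $0$ in probability.
\end{lem}

\begin{proof}
Use \eqref{eq:ef} with $X=L$. The terms $e\ge3$ give $O(1/L)$. The primes which divide $d\Delta(t)$ or are less than $p_0$ satisfy $\sum p^{-1/2}\log p\ll L^{1/2}$, as one sees by splitting at $p=L$. They may therefore be removed or inserted at a cost of $O(L^{-1/2})$.

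At the other primes, $\alpha_p+\beta_p=\leg dp\lambda_t(p)$, which gives $\rho_d+Y_d$. Also $\alpha_p^2+\beta_p^2=(\lambda_t(p)^2-1)-1$, and the last $-1$ gives $g(0)/2+O(1/L)$. Hence
\[
\mathcal R(\ell;t)=-2\sum_{p\ge p_0}\frac{\log p}{pL}\,\wh{g^\ell}\Big(\frac{2\log p}L\Big)(\lambda_t(p)^2-1)+O(L^{-1/2}).
\]
This sum and its derivative in $\ell$ are bounded, so it suffices to show that it tends to $0$ in probability for fixed $\ell$. Only primes up to $N^{1/2}$ occur. For $p\ne p'$, Lemma \ref{lem:complete}(2) gives
\[
\av{(\lambda_t(p)^2-1)(\lambda_t(p')^2-1)}\ll(pp')^{-1/2}+pp'/N.
\]
The mean square of the sum is therefore $O(L^{-2})$.
\end{proof}

\subsection{Handling the Conductors}

Put
\[
U_d(g,\ell;t)=\mu_0(g)+\rho_d(g^\ell)+Y_d(g^\ell;t).
\]

\begin{prop}\label{prop:approx}
Fix $d$, and let $g_1,\dots,g_k$ have total radius $\sigma$. Suppose that either
\begin{enumerate}
\item[(i)] $\sigma<\frac1{2m}$, or
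\item[(ii)] $\sigma<\frac1m$, $d=1$, and GRH holds for the $E_t$.
\end{enumerate}
Then there are exponents $k_i$ with $\sum_i1/k_i<1$ such that the functions
\[
T_i(t)=\sup_{\ell\in J}\big(|U_d(g_i,\ell;t)|+|\partial_\ell U_d(g_i,\ell;t)|\big)
\]
satisfy $\|T_i\|_{k_i}\ll1$. Further, let $\ell'_t\in J$ satisfy $|\ell'_t-\log C(t)/L|\le\kappa$ for all but $o(N)$ values of $t$. Then
\begin{equation}\label{eq:approx}
\limsup_{N\to\infty}\Big\|\prod_iZ_d(g_i;t)-\prod_iU_d(g_i,\ell'_t;t)\Big\|_1\ll\kappa.
\end{equation}
The implied constants do not depend on $d$ or $\kappa$.
\end{prop}

\begin{proof}
Let $\tau_i>0$ be the radius of $g_i$. We first choose even $k_i$ such that every test function $g$ of radius $\tau_i$ satisfies
\begin{equation}\label{eq:Lk}
\sup_{\ell\in J}\|Y_d(g^\ell;t)\|_{k_i}\ll_g1.
\end{equation}

In case (i), let $k_i$ be the largest even integer less than $1/(m\tau_i)$. As $1/(m\tau_i)>2$, we have $k_i\ge1/(2m\tau_i)$. So $\sum1/k_i\le2m\sigma<1$, and \eqref{eq:Lk} follows from Proposition \ref{prop:mom}.

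In case (ii), let $k_i=2k$. The function
\[
\varphi(x)=\sup\{|g(\ell y)|:\ell\in J,\ |y-x|\le1\}
\]
is even and decays rapidly. Take a test function $h_0\ge0$ of radius less than $1/(2k_im)$ with $\int_{-1}^1h_0\ge1$. Then $h=\varphi*h_0$ is a test function of the same radius, and $h\ge|g^\ell|$ on the real line for every $\ell\in J$. Since the $\gamma_j$ are real, Lemma \ref{lem:ef} gives
\[
|Y(g^\ell;t)|\le Y(h;t)+O(1).
\]
Now \eqref{eq:Lk} follows from Proposition \ref{prop:mom} applied to $h$.

The $\ell$-derivative of $g^\ell$ is $\ell^{-1}(xg')^\ell$, and $xg'$ is a test function with the same radius as $g$. Hence $U_d(g_i,\ell;t)$ and its first two $\ell$-derivatives are bounded in $\|\cdot\|_{k_i}$, uniformly on $J$. The inequality $\sup_J|F|\le|F(1)|+\int_J|F'|$ and Minkowski's inequality give $\|T_i\|_{k_i}\ll1$.

Let $R_i=\sup_\ell|\mathcal R|$ be the remainder for $g_i$ in Lemma \ref{lem:ef}, so that $\|R_i\|_{k_i}\to0$. If $t\notin\mathcal B$ and $N$ is large, then $\ell_t=\log C_d(t)/L$ lies in $J$ by Lemma \ref{lem:cond}, and
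\[
|Z_d(g_i;t)-U_d(g_i,\ell_t;t)|\le R_i.
\]
So outside a set of $o(N)$ values of $t$ containing $\mathcal B$, we have
\[
|Z_d(g_i;t)-U_d(g_i,\ell'_t;t)|\le(\kappa+o(1))T_i+R_i.
\]
By H\"older's inequality these $t$ contribute $O(\kappa)+o(1)$ to \eqref{eq:approx}.

It remains to treat the exceptional set. The product of the $U_d$ is at most $\prod_i(T_i+R_i)$ in absolute value, and off $\mathcal B$ so is the product of the $Z_d$. This majorant is bounded in $\|\cdot\|_q$, where $1/q=\sum1/k_i<1$. It therefore contributes $o(1)$ on any set of size $o(N)$. Finally, on $\mathcal B$, formula \eqref{eq:ef} with $X=\log C_d(t)$ gives $\prod_iZ_d(g_i;t)\ll C_d(t)^{\sigma/2}\ll_d N^{1/6}$. By Lemma \ref{lem:cond}(2) this contributes $O_d(N^{-1/6})$.
\end{proof}

\section{Calculation of the Densities}\label{sec:calc}

\subsection{Proof of \eqref{eq:main} and of Cases (a)--(c)}

Assume the hypotheses of Theorem \ref{thm:main}, and let $g_1,\dots,g_k$ have total radius in the range allowed there. By Lemma \ref{lem:cond}(3) we may take $\ell'_t=1$ and $\kappa$ arbitrarily small in Proposition \ref{prop:approx}. Together with \eqref{eq:rho} this gives
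\begin{equation}\label{eq:L1}
\Big\|\prod_iZ(g_i;t)-\Gamma_r(g_1,\dots,g_k)-G(t)\Big\|_1\to0,
\end{equation}
where
\[
G(t)=\prod_i\big(\mu_r(g_i)+Y(g_i;t)\big)-\Gamma_r(g_1,\dots,g_k).
\]
Proposition \ref{prop:mom}, with every $\phi_i$ equal to $cs+t_0$, shows that $G$ has mean $o(1)$ on each fixed residue class. Hence
\begin{equation}\label{eq:wG}
\av{wG}\to0
\end{equation}
for periodic $w$. By Proposition \ref{prop:approx}, $\|G\|_q$ is bounded for some $q>1$. H\"older's inequality therefore extends \eqref{eq:wG} to nearly periodic $w$.

Taking $w=\mathbf 1_{\mathcal S}$ proves \eqref{eq:main}. It also shows that the term $\Phi-\Phi_r$ in \eqref{eq:err} contributes $o(1)$. In cases (a) and (b) we have $\Psi=\Psi_r$ by Lemma \ref{lem:expand}, so these cases follow. In case (c), $\epsilon(t)$ is nearly periodic by Lemma \ref{lem:sign}(1), and we apply \eqref{eq:wG} with $w=\epsilon\mathbf 1_{\mathcal S}$ to each term of $\Psi$.

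\subsection{Proof of Case (d)}

Write $M(T)=aT+a'$ with $a>0$. The products occurring in $\Psi$ have total radius less than $\frac1{2m}$. By Proposition \ref{prop:mom}, each corresponding $G$ satisfies $\av{G^2}\to V_0$, the variance of its Gaussian counterpart. By \eqref{eq:err} and \eqref{eq:L1} we need $\av{\mathbf 1_{\mathcal S}\epsilon G}\to0$. By Lemma \ref{lem:sign}(1) and Cauchy--Schwarz, it is enough to prove, for each fixed class $t_0\bmod c$, that
\begin{equation}\label{eq:nuG}
\sum_{\substack{N<t\le2N\\ t\equiv t_0\bmod c}}\nu(M(t))\,G(t)=o(N).
\end{equation}

We apply Lemma \ref{lem:katai} with $H=M(2N)$ and no randomness. Set $b(M(t))=G(t)$ for the $t$ in \eqref{eq:nuG}, and $b=0$ elsewhere. Let $\mathcal Q$ be the set of primes $q\equiv1\bmod ac$, and put $v_0=M(t_0)$. For $q\in\mathcal Q\cup\{1\}$, $b(qu)$ vanishes unless $u=v_0+acs$ with $s\in\Z$. In that case $qu=M(\phi_q(s))$, where
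\[
\phi_q(s)=qcs+t_0+(q-1)v_0/a\equiv t_0\bmod c.
\]
Thus $b(qu)=G(\phi_q(s))$ for $s$ in an interval of length $N/(qc)$, and $b(qu)=0$ for other $s$. Proposition \ref{prop:mom} gives $\sum_ub(qu)^2=(V_0+o(1))N/(qc)$. This is the first hypothesis of the lemma.

In the coordinate $u$, the zeros of $D\circ\phi_q$ are the numbers $M(\theta)/q$ with $D(\theta)=0$. Since $\deg D\ge2$, they are not all zero, so their largest modulus determines $q$. Hence $\phi_q$ and $\phi_{q'}$ are separated for distinct $q,q'\in\mathcal Q$. As $q/q'\ne2^{\pm1}$, for large $N$ the two $s$-intervals either are disjoint or share $\gg N$ integers. In Proposition \ref{prop:mom} the Gaussian counterparts of $G\circ\phi_q$ and $G\circ\phi_{q'}$ are independent with mean zero. So $\sum_ub(qu)b(q'u)=o(N)$, which is the second hypothesis. This proves \eqref{eq:nuG} and completes the proof of Theorem \ref{thm:main}. \qed

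\subsection{Proof of Theorem \ref{thm:twist}}

Let $\Av$ denote the mean over the $\asymp H$ square-free $d$ with $|d|\le H$. Call a quantity $x(d,N)$ \emph{negligible} if $\lim_H\limsup_N\Av|x(d,N)|=0$. By \eqref{eq:err} and Lemma \ref{lem:expand}, it suffices to show that
\begin{equation}\label{eq:goal}
\av{\mathbf 1_{\mathcal S_N}(t)\,\epsilon_d(t)^e\Big(\prod_iZ_d(g_i;t)-\Gamma_0(g_1,\dots,g_k)\Big)}
\end{equation}
is negligible in two cases: $e=0$ with total radius less than $\frac1{2m}$, and $e=1$ with total radius less than $\frac1{4m}$.

Below, $\theta_d=\pm1$ are signs chosen to remove absolute values. They may depend on $N$. This is harmless, since for fixed $H$ there are finitely many choices.

\subsubsection{Fixing the Scale}
Given $\kappa>0$, take a finite $\kappa$-dense subset of $J$, and let $\ell'_t$ be a point of it nearest to $\log C(t)/L$. By Lemma \ref{lem:cond} and Proposition \ref{prop:approx}, replacing each $Z_d(g_i;t)$ by $U_d(g_i,\ell'_t;t)$ costs $O(\kappa)$ in the limit, uniformly in $d$.

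Now split the range of $t$ according to the value of $\ell'_t$, \emph{which does not depend on $d$}. Since $\kappa$ is arbitrary, it is enough to treat \eqref{eq:goal} with $Z_d(g_i;t)$ replaced by $U_d(g_i,\ell;t)$ for one fixed $\ell\in J$, and with $\mathbf 1_{\mathcal S_N}$ replaced by a weight $w=w_N(t)$. Here $|w|\le1$ and $w$ is independent of $d$.

\subsubsection{The Rank Term}
By $A_1(p)\ll p$, Cauchy--Schwarz and Mertens' theorem in progressions,
\[
\big(\Av\theta_d\rho_d(g_i^\ell)\big)^2\ll\sum_{p_0\le p\le N^m}\frac{\log p}{pL}\Big(\Av\theta_d\leg dp\Big)^2\ll\frac1H+o(1).
\]
So $\rho_d(g_i^\ell)$ is negligible. By H\"older's inequality and the bounds for the $T_i$, we may delete it from $U_d$. Since $V$ is invariant under dilation, the Gaussian counterpart of
\[
G_d(t)=\prod_i\big(\mu_0(g_i)+Y_d(g_i^\ell;t)\big)-\Gamma_0(g_1,\dots,g_k)
\]
has mean zero. Let $V_0$ be its variance, which does not depend on $d$. It remains to show that $\av{w\epsilon_d^eG_d}$ is negligible.

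\subsubsection{The Case $e=0$}
Proposition \ref{prop:mom} gives $\av{G_dG_{d'}}\to V_0\mathbf 1_{d=d'}$. Therefore
\[
\Av|\av{wG_d}|=\av{w\Av\theta_dG_d}\le\|\Av\theta_dG_d\|_2\ll H^{-1/2}+o(1).
\]

\subsubsection{The Case $e=1$}
Fix $H\ge2$, and treat positive and negative $d$ separately. By Lemma \ref{lem:sign}(2), $\epsilon_d(t)=\epsilon(t)\nu_t(d)\psi_d(t)$, where $\nu_t(d)=\leg d{C'(t)}$ is completely multiplicative \emph{in $d$}. As $\|G_d\|_2$ is bounded, we may replace $\psi_d$ by a periodic function $\psi_d'$ bounded by $1$, at a cost of at most $1/H$ for all large $N$. Put $b(|d|)=\theta_d\psi'_d(t)G_d(t)$ for the $d$ under consideration, and $b=0$ elsewhere. Then
\begin{equation}\label{eq:last}
\sum_d|\av{w\epsilon_dG_d}|\le\av{\Big|\sum_{v\le H}\nu_t(v)b(v)\Big|}+1.
\end{equation}

Let $q<q'$ be primes and let $u<u'$. The index $q'u'$ occurs only once among $qu$, $q'u$, $qu'$, $q'u'$. The total radius of a product of four $G_d$ is less than $\frac1m$. So Proposition \ref{prop:mom}, applied on the residue classes of a common period of the $\psi'_d$, gives
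\[
\av{b(qu)b(q'u)b(qu')b(q'u')}\to0.
\]
For $u=u'$ the upper limit is at most $V_0^2$. Hence there is $N_0(H)$ such that, for $N\ge N_0(H)$,
\[
\av{b(v)^2}\le V_0+1,\qquad\av{\Big(\sum_ub(qu)b(q'u)\Big)^2}\le(V_0^2+1)H
\]
for all $v$ and all distinct primes $q,q'$.

Choose any $N=N(H)\ge N_0(H)$, and regard $t\in(N,2N]$ as the random parameter. Lemma \ref{lem:katai} applies with $\mathcal Q$ the set of all primes, and shows that \eqref{eq:last} is $o(H)$. Since $N(H)$ was arbitrary, $\av{w\epsilon_dG_d}$ is negligible. \qed

\subsection{Proof of Corollary \ref{cor:rank}}

Fix a small $\kappa>0$. Take a test function $f\ge0$ of radius less than $1$ with $f(0)=1$ and $\wh f(0)\le1+\kappa$; a smoothed Fej\'er kernel will do. Let $k$ be the largest even integer not exceeding $(1-2\kappa)R/m$, and put $g(x)=f(x/(km))$. Then $g$ has radius less than $1/(km)$, and $\wh g(0)\le(1-\kappa)R$. Also $V(g,g)=V(f,f)$ and $\limsup_N|\rho(g)|\ll\int|\wh f|$.

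Under GRH the analytic rank is at most $\sum_jg(\gamma_jL/2\pi)$. Let $R$ be large. By Lemmas \ref{lem:cond}(1) and \ref{lem:ef}, rank at least $R$ forces $Y(g;t)\ge\kappa R/2$, apart from $o(N)$ values of $t$. By Proposition \ref{prop:mom} and Markov's inequality, the upper limit of the proportion of such $t$ is at most
\[
\big(kV(f,f)\big)^{k/2}(\kappa R/2)^{-k}=R^{-k/2+o(R)}.
\]
Now let $\kappa\to0$. \qed

\section{Examples}\label{sec:ex}

\subsection{A Constant Sign Family}
Washington's family
\[
y^2=x^3+Tx^2-(T+3)x+1
\]
is a rational surface with $D=T^2+3T+9$, $M=1$, $m=4$ and $r=1$. Every integer fiber has sign $-1$ \cite{Ri}. By case (c), $D_{n,\cF}(f)\to W^-_{n,1}(f)$ for every $n$. This is unconditional for $\sum\sigma_i<\frac18$, and it holds under GRH for $\sum\sigma_i<\frac14$.

The model here is $I_1\oplus SO(\mathrm{even})$. Miller uses the label $SO(\mathrm{odd})$, after the sign of the whole $L$-function, but his formula for $D_{2,\cF}$ is the same as ours.

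\subsection{A Family with Varying Sign}
For $y^2=x^3+Tx-T$ we have $\Delta=-16T^2(4T+27)$, $M=4T+27$ and $m=3$. Summing over $t$ first gives $A_1(p)=-p$, so $r=1$. By case (d), all $n$-level densities agree with the prediction for $\sum\sigma_i<\frac16$, unconditionally.

\subsection{The General Rational Surface}
Suppose $\deg A=4$, $\deg B=6$ and $\Delta$ is irreducible of degree $12$. Under GRH and ABC, Theorem \ref{thm:main} extends the $2$-level range from $\frac1{36}$ to $\frac1{12}$. Theorem \ref{thm:twist} gives the range $\frac1{24}$ for almost all twists, with neither conjecture.

\section{Summary and Future Work}\label{sec:summary}

We have evaluated the sums over $n$-tuples of zeros, for every $n$, as long as the product of the primes in the explicit formula stays below a power $N^{1-\kappa}$ of the size of the family. Three problems remain open.

The first is support beyond $\frac1m$. Once $p>N$, completion leaves sums over $p$ of the Fourier coefficients in Lemma \ref{lem:complete}(1), with small $h\ne0$. For the Legendre family these are Kloosterman sums, up to explicit factors. Even sign changes of Kloosterman sums over prime moduli are unknown \cite{MX}. This explains where the method stops, but we expect the densities to agree for all supports.

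The second is to remove (SF) for a prescribed surface. In \eqref{eq:main} it is used only to show that $\log C(t)\sim m\log N$ for almost all $t$.

The third is $D_{n,\cF}$ for a prescribed surface with $n\ge3$ and $\deg M\ge2$, outside case (b). The only term we have not evaluated is the mean of $\epsilon(\Psi-\Psi_r)$ in \eqref{eq:err}.

\appendix

\section{Handling the Conductors and Signs}\label{app:cond}

Let $p\ge p_0$. If $p\nmid D(t)$, then $E_t$ has good reduction at $p$. If $p\mid M(t)$, then $p\nmid A(t)$ and the reduction is multiplicative. Suppose finally that $p\,\|\,P(t)$ for an irreducible factor $P$ of $D/M$. Then the $p$-adic valuations of $A(t)$, $B(t)$ and $\Delta(t)$ equal the orders of $A$, $B$ and $\Delta$ at $P$. So the equation is minimal at $p$, and the reduction is additive, of a Kodaira type depending only on $P$.

\subsection{Proof of Lemma \ref{lem:cond}}

Conductor exponents are at most $2$ for $p\ge5$ and at most $8$ always. By the above, for $p\ge p_0$ we have $v_p(C(t))\le v_p(D(t)^2/M(t))$, with equality unless $p^2\mid D(t)$. Twisting by $d$ changes only the exponents at primes dividing $2d$. This proves (1).

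There are $O_\kappa(C^{1/2+\kappa})$ elliptic curves over $\Q$ of conductor $C$ \cite{BS}. Each occurs for $O(1)$ values of $t$, as $j$ is non-constant. Summing over $C<N^{1/3}$ gives (2).

For (3), fix $z\ge p_0$, and let $S(t)$ be the part of $D(t)$ composed of primes up to $z$. It is bounded in probability. If no prime $p>z$ has $p^2\mid D(t)$, then $C(t)\gg N^m/S(t)^2$. Now use (1) and (SF), and let $z\to\infty$. \qed

\subsection{Proof of Lemma \ref{lem:sign}}

We have $\epsilon(t)=-\prod_pw_p(E_t)$, where $w_p$ is the local root number. It is a $p$-adically locally constant function of the coefficients of a non-singular Weierstrass equation \cite[\S3]{DD}.

Consider a function on $\prod_{p\le z}\Z_p$ with values $\pm1$, which is locally constant off the closed null set where some coordinate is a zero of $D$. By compactness its restriction to $\mathbb N$ is nearly periodic. We use this in both parts.

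For (2), the twist by $d$ is unramified at each $p>H$, so
\[
w_p(E_{d,t})=\leg dp^{v_p(C(t))}w_p(E_t).
\]
The formula therefore holds with $\psi_d(t)=\prod_{p\le H}w_p(E_{d,t})w_p(E_t)$, which is nearly periodic.

For (1) we use the formulas of \cite{Ro} for $p\ge5$. The local root number is $1$ for good reduction and $-\leg{6B(t)}p$ when $p\mid M(t)$ and $p\ge p_0$. For additive reduction it is $\leg{-e}p$, where $e\in\{1,2,3\}$ is determined by the Kodaira type.

If $M=1$, put $\nu=1$. Otherwise let $\theta$ be the zero of $M$, and put $\nu(p)=-\leg{6B(\theta)}p$ for $p\ge p_0$ and $\nu(p)=1$ for $p<p_0$. Here $B(\theta)$ is a unit at each $p\ge p_0$, and $w_p(E_t)=\nu(p)$ whenever such a $p$ divides $M(t)$.

Fix $z\ge p_0$. Let $t$ be large, and suppose no prime $p>z$ has $p^2\mid D(t)$. Let $P_z(t)$ be the part of $P(t)$ free of primes up to $z$. Then
\[
\epsilon(t)\nu(M(t))=-\prod_{p\le z}w_p(E_t)\,\nu(p)^{v_p(M(t))}\prod_{P\mid D/M}\leg{-e_P}{P_z(t)}.
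\]
Each Jacobi symbol depends only on $P_z(t)\bmod24$. The right side is therefore locally constant in the above sense, and so it is nearly periodic. By (SF), the upper density of the excluded $t$ tends to $0$ as $z\to\infty$. Hence the left side is nearly periodic too. \qed

\section{Sums Against Multiplicative Functions}

The usual orthogonality criterion \cite{Ka,BSZ} concerns bounded deterministic sequences. We need a version with second moment hypotheses, in which the multiplicative function may be random.

\begin{lem}\label{lem:katai}
Let $H\to\infty$ through some sequence. For each $H$, let $b(v)$, $v\ge1$, be real random variables which vanish for $v>H$. Let $\nu$ be a random completely multiplicative function with $|\nu|\le1$; no independence is assumed. Let $\mathcal Q$ be a set of primes with $\sum_{q\in\mathcal Q}1/q=\infty$. Suppose there is a constant $c_0$ such that
\begin{enumerate}
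\item $\sum_u\E\,b(qu)^2\le(c_0+o(1))H/q$ for each fixed $q\in\mathcal Q\cup\{1\}$;
\item $\E\big|\sum_ub(qu)b(q'u)\big|=o(H)$ for any fixed distinct $q,q'\in\mathcal Q$.
\end{enumerate}
Then $\E\big|\sum_v\nu(v)b(v)\big|=o(H)$.
\end{lem}

\begin{proof}
Take a finite set $\mathcal Q'\subset\mathcal Q$. Put $\Lambda=\sum_{q\in\mathcal Q'}1/q$, and let $\omega(v)$ count the $q\in\mathcal Q'$ which divide $v$. Expanding the square gives $\sum_{v\le H}(\omega(v)-\Lambda)^2\le(\Lambda+o(1))H$. By Cauchy--Schwarz and (1),
\[
\Lambda\,\E\Big|\sum_v\nu(v)b(v)\Big|\le\E\Big|\sum_u\nu(u)\sum_{q\in\mathcal Q'}\nu(q)b(qu)\Big|+\big(\sqrt{c_0\Lambda}+o(1)\big)H.
\]
Split $\mathcal Q'$ into blocks $Q<q\le2Q$ with $Q=1,2,4,\dots$. In a block we have $u\le H/Q$ and $\sum1/q\le1$. By Cauchy--Schwarz, (1) and (2), the block contributes at most
\[
\Big(\frac HQ\Big)^{1/2}\Big(\sum_{q,q'}\E\Big|\sum_ub(qu)b(q'u)\Big|\Big)^{1/2}\le\big(\sqrt{c_0/Q}+o(1)\big)H.
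\]
Summing over $Q$ gives
\[
\limsup_{H\to\infty}\frac1H\,\E\Big|\sum_v\nu(v)b(v)\Big|\le\sqrt{c_0}\,\big(\Lambda^{-1/2}+4\Lambda^{-1}\big),
\]
and $\Lambda$ may be taken arbitrarily large.
\end{proof}

\end{document}
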